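\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\h}{{\ast}}
\newcommand{\lf}{\mathbf{1}}
\newcommand{\tw}{\mathbf{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title[Longest paths and cycles in flip graphs of matchings]{Longest paths and cycles in flip graphs of non-crossing almost-perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flip graph of non-crossing matchings with $m$ edges on $2m+1$ points in convex position, where a flip exchanges one edge.
Brenner, Dallant, Kleist, Lauff, M\"utze and Sch\"urenberg showed that every path in this graph misses $\Omega(2^{m/5})$ vertices, and they constructed a cycle that misses $O(4^m/m^{3/2})$ vertices.
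We close this gap: a longest path and a longest cycle both miss $(1+o(1))\,\varphi^m/(m\log_\varphi m)$ vertices, where $\varphi$ is the golden ratio.
We also prove that there is no Hamilton path for any $m\geq 8$, which matches the threshold found by computer.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a family of combinatorial objects is whether they can be listed so that consecutive objects differ by a small change.
Such a listing is a Hamilton path in the corresponding flip graph.
When none exists, one asks how many objects have to be left out.

Place $n=2m+1$ points in convex position.
An \emph{almost-perfect matching} consists of $m$ disjoint segments between these points, which we call \emph{chords}, so one point stays unmatched.
A \emph{1-flip} removes one chord and joins one of its ends to the unmatched point.
The \emph{flip graph} $G_m$ has all non-crossing almost-perfect matchings as vertices and the 1-flips between them as edges.
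It was introduced by Aichholzer, Br\"otzner, Perz and Schnider~\cite{ABPS}, who proved that it is connected.
It has $nC_m$ vertices, where $C_m=\Theta(4^m/m^{3/2})$ is the $m$th Catalan number.

Brenner, Dallant, Kleist, Lauff, M\"utze and Sch\"urenberg~\cite{BDKLMS} showed that the flip graph is Hamilton-connected if crossings are allowed, and that $G_m$ behaves very differently.
For $m\geq 34$, every path in $G_m$ misses at least $2^{m/5}/16$ vertices~\cite[Thm.~20]{BDKLMS}.
On the other hand, $G_m$ has a cycle that misses at most a $14/n$-fraction of the vertices, i.e., at most $14C_m$ many~\cite[Thm.~21]{BDKLMS}.
These bounds are exponentially far apart, which leaves the following question.

\begin{question}
\label{quest}
How many vertices of $G_m$ are missed by a longest path, and how many by a longest cycle?
\end{question}

\subsection{Our results}

We answer Question~\ref{quest} asymptotically; see Table~\ref{tab:results}.
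Let $\varphi\coloneqq(1+\sqrt5)/2$.

\begin{theorem}
\label{thm:main}
A longest path and a longest cycle in $G_m$ both miss
\[
\Bigl(1+O\Bigl(\frac{\log\log m}{\log m}\Bigr)\Bigr)\frac{\varphi^m}{m\log_\varphi m}
\]
vertices.
\end{theorem}

In particular, a longest cycle misses only a $(\varphi/4+o(1))^m$-fraction of all vertices.

\begin{theorem}
\label{thm:eight}
For $m\geq 8$, the graph $G_m$ has no Hamilton path.
\end{theorem}

The computations reported in~\cite{BDKLMS} give Hamilton paths for $m\leq 7$, so this threshold is exact.

\begin{table}[ht]
\caption{Previous and new results on $G_m$.}
\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
 & Previous~\cite{BDKLMS} & This paper & Reference\\
\midrule
every path misses at least & $2^{m/5}/16$ & $(1-o(1))\,\varphi^m/(m\log_\varphi m)$ & Th.~\ref{thm:main}\\
some cycle misses at most & $14C_m$ & $(1+o(1))\,\varphi^m/(m\log_\varphi m)$ & Th.~\ref{thm:main}\\
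no Hamilton path for & $m=8$, $m\geq 34$ & $m\geq 8$ & Th.~\ref{thm:eight}\\
\bottomrule
\end{tabular}
\end{table}

Both bounds use the cycle factor from~\cite{BDKLMS}, whose cycles correspond to plane trees with $m$ edges.
The obstruction comes from the spiders with legs of length at most~2, which we call rigid.
There are about $\varphi^m/m$ of them, and one missed vertex can pay for about $\log_\varphi m$ of them.
The main work is to show that there is essentially no other obstruction: apart from $e^{o(m)}$ exceptions, the cycles of the non-rigid trees can be glued together without losing any vertex.
This construction requires $m$ to be large.

\subsection{Related work}

Three ingredients of our proofs are taken from~\cite{BDKLMS}: the cycle factor, the idea of rotating a gluing operation to keep it away from others, and the observation that legs of length~2 together with degree-2 vertices force edges into a path.
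The gluing operations used there lose vertices every time they are applied.
Gluing the cycles of a factor indexed by plane trees is also the strategy behind the middle levels theorem~\cite{M16,GMN}; see~\cite{M23} for a survey of combinatorial Gray codes.
In Lemma~\ref{lem:base} we view repeated gluing operations as moves in a permutation puzzle, in the spirit of Wilson~\cite{W}.

For non-crossing perfect matchings in convex position, Hernando, Hurtado and Noy~\cite{HHN} showed that Hamiltonicity depends on the parity of~$m$.
Distances in flip graphs of almost-perfect matchings are studied in~\cite{ABDHPRV,D}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:lower} contains the lower bound and the proof of Theorem~\ref{thm:eight}.
In Section~\ref{sec:glue} we develop gluing operations that lose no vertices, and in Section~\ref{sec:cycle} we assemble the long cycle.

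\section{Preliminaries}
\label{sec:prelim}

Throughout, $m\geq 5$.
The letters $A,B,C,W,X,Y,Z$ denote \emph{Dyck words}, i.e., balanced words of parentheses, and $\eps$ is the empty word.
The \emph{size} $|W|$ is the number of pairs of parentheses.
Every Dyck word is a unique concatenation of words of the form $(A)$, its \emph{branches}.
We call $\lf\coloneqq()$ a \emph{leaf branch} and $\tw\coloneqq(())$ a \emph{twin}.

A Dyck word $W$ encodes a non-crossing perfect matching on $2|W|$ points, and also a plane tree with $|W|$ edges that is rooted at a corner.
The map $\sigma\colon A(B)\mapsto(A)B$ rotates the matching by one step and moves the root to an adjacent corner.
By a \emph{tree} we mean an unrooted plane tree.
Its \emph{words} are the rotations $\sigma^jW$ of any one of them, and their number is its \emph{order}.
We write $[B,C]$ for the tree with the word $(B)C$, so $[B,C]=[C,B]$.
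Two chords cannot share a point, so for words of size at least~2 we have:
\begin{equation}
\label{eq:leaf}
\text{if $W$ and $W'$ have a factor $()$ in the same position, then $W'\neq\sigma^{\pm1}W$.}
\end{equation}
In particular $\sigma W\neq W$.

We write a vertex of $G_m$ by reading its points clockwise, using $\h$ for the unmatched point, the \emph{hole}.
A 1-flip replaces one of the three factors
\begin{equation}
\label{eq:flip}
\h A(B),\qquad (A\h B),\qquad (A)B\h
\end{equation}
by another one.
The \emph{word of a vertex} is the Dyck word read starting from the hole.
Each of its branches gives two neighbors.

Let $f$ be the flip that moves the hole one step clockwise.
It acts on words as $\sigma^{-1}\colon(B)C\mapsto B(C)$.
Hence $\rho\coloneqq f^{2m}$ is the rotation by one step, an automorphism of~$G_m$.
The orbits of $f$ form a cycle factor~$F$ with one cycle for every tree with $m$ edges.
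This cycle consists of all vertices whose word belongs to the tree, and its length is $n$ times the order~\cite[Lem.~22]{BDKLMS}.

The edges of $F$ are \emph{$F$-edges}, and all other edges are \emph{jumps}.
In a path we write $\Rightarrow$ for an $F$-edge traversed \emph{forward} (along~$f$), $\Leftarrow$ for one traversed \emph{backward}, and $\to$ for a jump.
A \emph{tour} is a path of $2m$ $F$-edges.
A set of edges \emph{meets} a tree if it contains an edge of its cycle.
Reflecting the point set is an automorphism that preserves~$F$, so all constructions have mirror images.

A tree is \emph{rigid} if all branches at some vertex, its \emph{center}, are leaf branches or twins.
Rigid trees are cyclic words over $\{\lf,\tw\}$ of size~$m$.
Counting them with Lucas numbers, we see that $O(m\varphi^{m/2})$ of them have a nontrivial rotational symmetry, and that their total number is
\[
r_m=\varphi^m/m+O(m\varphi^{m/2}).
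\]

\section{Vertices missed by every path}
\label{sec:lower}

A \emph{chain} is a set of rigid trees of the form $\{X\lf^{2i}\tw^{k-i}Y\mid 0\leq i\leq k\}$ with $k\geq0$, or the mirror image of such a set.

\begin{lemma}
\label{lem:chains}
If a path in $G_m$ misses $\mu$ vertices, then the rigid trees can be covered by $2\mu+2$ chains.
\end{lemma}

\begin{proof}
Let $P$ be the path.
Call an $F$-edge \emph{missing} if it is not in~$P$, and a jump \emph{used} if it is in~$P$.
At every vertex $x$, the missing edges outnumber the used jumps by $2-\deg_P(x)$.
At each vertex, pair the used jumps with distinct missing edges.
This splits $P\triangle F$ into alternating trails, which have $\sum_x(2-\deg_P(x))=2\mu+2$ ends in total.

We impose one rule on the pairing.
A twin of a rigid tree gives three vertices $y=(\h())$, $y^\circ=((\h))$ and $y'=(()\h)$, which form a triangle, and $y^\circ$ has degree~2.
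If the jump $yy'$ is used, then one of the edges at $y^\circ$ is missing, and we pair that edge with~$yy'$.

For every rigid tree choose a missing edge on its cycle.
If this edge has an end of degree~2, then its trail ends there.
Otherwise, up to reflection, it is an edge $X\h(())Y\Rightarrow X(\h())Y$, and we follow its trail in this direction to $y=X(\h())Y$.
The only jumps at $y$ lead to $y'$ and to $z=X()()\h Y$, so there are three possibilities.
\begin{itemize}[leftmargin=5mm]
\item The trail ends at $y$.
\item It continues to $y'$. By our rule it then ends at $y^\circ$.
\item It continues to $z$, whose tree has $\lf\lf$ in place of the twin. The next missing edge either enters a leaf branch, where the trail ends, or it enters a twin that follows the hole, and the argument repeats.
\end{itemize}
Thus every chosen edge leads to a trail end, and the trees met on the way form a chain.
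Among the chosen edges that lead to the same end, the chain of the farthest one contains the trees of all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
The trees of a chain have distinct numbers of twins.
For $m\geq8$ there are $\lfloor(m-4)/2\rfloor+1\geq3$ rigid trees with exactly two twins, so two chains do not suffice.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $k\coloneqq\lceil\frac12\log_\varphi m+\frac32\log_\varphi\log m\rceil$.
A tree in a chain with more than $k$ trees contains a factor $\lf^{2i}\tw^{k-i}$ or $\tw^{k-i}\lf^{2i}$.
There are at most $\varphi^s$ words of size $s$ over $\{\lf,\tw\}$, so at most $2(k+1)\varphi^{m-2k}=O(r_m/\log^2m)$ rigid trees contain such a factor.
Lemma~\ref{lem:chains} gives $(2\mu+2)k\geq(1-O(1/\log^2m))\,r_m$, as required.
The bound for cycles follows from the one for paths.
\end{proof}

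\section{Gluing cycles without losing vertices}
\label{sec:glue}

From now on $m$ is large, and \emph{bounded} means bounded by a constant independent of~$m$.

\subsection{Exceptional trees}

An edge of a tree is \emph{long} if it has at least $m^{0.95}$ edges on either side.
A word is \emph{simple} if it is a concatenation of at most $\log m$ factors, each having a period of at most $m^{0.95}$.
A tree is \emph{exceptional} if it has fewer than $\log m$ long edges and one of its words is simple.
There are only $e^{o(m)}$ simple words, and hence $e^{o(m)}$ exceptional trees.

A tree of order less than $m^{0.95}$ is exceptional.
Indeed, a long chord would cross its own rotated copy, and the word rooted at the center of symmetry is periodic.
The rotation $\rho$ shifts every cycle of $F$ by one tour, and its $n$ powers shift the cycle by the $n$ multiples of the order.
For two tours $P,P'$ on a non-exceptional tree we conclude:
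\begin{equation}
\label{eq:conflict}
\parbox{0.82\textwidth}{$\rho^tP$ and $P'$ share an edge for at most three values of $t$ in any bounded interval, and for $O(m^{0.05})$ values of $t$ modulo~$n$.}
\end{equation}

\emph{In the rest of Section~\ref{sec:glue} we assume that no tree occurring in a construction is exceptional.}
The constructions themselves do not depend on this assumption.
Each of them involves a bounded list of trees, and its conclusion holds whenever that list has no exceptional tree.

\subsection{Ladders}

Let $|B|,|C|\geq2$ and $|B|+|C|=m-1$, and put $B_j\coloneqq\sigma^jB$ and $C_j\coloneqq\sigma^jC$.
A \emph{track of $C$ with $J$ rounds} is a path through vertices with the words
\[
(B_0)C_0\Rightarrow B_0(C_0)\to(C_0)B_1\Rightarrow C_0(B_1)\to(B_1)C_1\Rightarrow\cdots\Rightarrow C_{J-1}(B_J).
\]
The two jumps in each round exchange the first and last factor in~\eqref{eq:flip}.
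We give the $F$-edges the \emph{labels} $\pair{B_j,C_j}$ and $\pair{B_{j+1},C_j}$, $0\leq j<J$.
An edge with label $\pair{B',C'}$ lies on the tree $[B',C']$.
The chord between the $B$-side and the $C$-side is the \emph{pivot}.
The positions of the hole along a track depend only on the starting position and on $|B|$ and~$|C|$.

We connect two tracks by one of the following \emph{rungs}.
Each step is an instance of~\eqref{eq:flip}, and the hole returns to the point where it started.
\begin{align*}
\text{R1: }&\h X()Y()\to(X\h)Y()\Rightarrow(X)\h Y()\to(X)(Y\h)\Rightarrow(X)(Y)\h\to\h X((Y)),\\
\text{R2: }&\h X((Y))\to(X\h(Y))\Rightarrow(X(\h Y))\to(X()Y\h)\Rightarrow(X()Y)\h\to\h X()Y(),\\
\text{R3: }&\h X(Y)(A)\to(X)Y\h(A)\Rightarrow(X)Y(\h A)\to(X)Y(\sigma A\,\h)\Rightarrow(X)Y(\sigma A)\h\to\h X(Y(\sigma A)),\\
\text{R4: }&\h X()(A)(Y)\to(X\h)(A)(Y)\Rightarrow(X)\h(A)(Y)\to(X)((A)\h Y)\Leftarrow(X)((A\h)Y)\\
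&\qquad\to(X)(\h A()Y)\Leftarrow(X)\h(A()Y)\to\h X()(A()Y).
\end{align*}
We require $X,Y\neq\eps$ in R1 and R2, $Y\neq\eps$ and $|A|\geq2$ in R3, and $X,A\neq\eps$ in R4.
In R1--R3 the displayed factor must be followed by a nonempty word.
Then all steps marked $\to$ are indeed jumps.

A rung can be applied at the \emph{start} $(B)C$ of a track, where $(B)$ becomes part of~$X$, or at its \emph{end} $C(B)$, where $(B)$ follows the displayed factor.
In both cases it changes $C$ to another word~$C^*$ and leaves the pivot alone.
Its $F$-edges again have labels $\pair{B,C'}$, and Table~\ref{tab:rungs} lists the words~$C'$.
In the table, $X$ may be empty at the start, and $Z$ may be empty at the end and in~R4.

\begin{table}[ht]
\caption{The rungs, and the second entries of the labels of their $F$-edges, in order.}
\label{tab:rungs}
\small
\begin{tabular}{@{}lllll@{}}
\toprule
 & from & to & at the start & at the end\\
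\midrule
R1 & $X()Y()Z$ & $X((Y))Z$ & $X(Y()Z)$, $X((Y)Z)$ & $(X)Y()Z$, $(X)(Y)Z$\\
R2 & $X((Y))Z$ & $X()Y()Z$ & $X(Y)(Z)$, $X()Y(Z)$ & $(X(Y))Z$, $(X()Y)Z$\\
R3 & $(Y)(A)Z$ & $(Y(\sigma A))Z$ & $(Y(A)Z)$, $(Y(\sigma A)Z)$ & $()Y(A)Z$, $()Y(\sigma A)Z$\\
R4 & $X()(A)(Y)Z$ & $X()(A()Y)Z$ & $X((A)(Y)Z)$, $X(((A)Y)Z)$, & $(X)(A)(Y)Z$, $(X)((A)Y)Z$,\\
 & & & $X((A()Y)Z)$ & $(X)(A()Y)Z$\\
\bottomrule
\end{tabular}
\end{table}

A \emph{ladder} consists of tracks of two words $C$ and $C^*$, with the same $B$, the same $J$ and the same starting hole, together with a rung between their starts and a rung between their ends.
It is a closed walk that alternates between $F$-edges and jumps.
A \emph{turn} is a jump between two $F$-edges that this walk traverses in opposite directions.
The turns of the ladders that we use can be read off from the arrows above:
\begin{enumerate}[label=(T\arabic*),leftmargin=11mm]
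\item If one rung is R1 and the other one is R2, then there are two turns. They are adjacent to the first and last $F$-edge of the track from which the rung at the start leaves.
\item If both rungs are R3, then there are two turns. They are adjacent to the first $F$-edge of the track of $(Y)(A)Z$ and to the last $F$-edge of the other track.
\item If both rungs are R4, then every turn is adjacent to the first or third $F$-edge of the rung at the start, or to the first $F$-edge of the rung at the end.
\end{enumerate}

In any ladder, labels whose first entry $B_j$ has the same index $j$ have distinct second entries.
For $j\in\{0,J\}$ this is seen from Table~\ref{tab:rungs}.
For other $j$ it follows from~\eqref{eq:leaf}, as $C$ and $C^*$ have a factor $()$ in the same position.
For $J=1$ all labels are therefore distinct.

We also note that
\begin{equation}
\label{eq:twelve}
\text{the numbers of leaves of the trees met by a ladder differ by at most 12.}
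\end{equation}
Indeed, the leaves of $[B',C']$ are the factors $()$ of $B'$ and $C'$, and rotating a word changes their number only between two consecutive values.
So the count varies by at most~2 along a track.
A jump changes it by at most~1, and a rung has at most four jumps.

We call a list of $F$-edges \emph{separated} if no two of them are equal or joined by an $F$-path of boundedly many tours.
More precisely, this has to hold for every fixed bound once $m$ is large.
A ladder with separated $F$-edges is a cycle.

\begin{lemma}
\label{lem:sep}
The $F$-edges of a ladder are separated in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item $J\leq3$ and all labels are distinct;
\item $|C|$ is bounded and $J\leq2|C|+1$.
\end{enumerate}
Case~\textup{(i)} also applies to the union of two ladders with a common track.
\end{lemma}

\begin{proof}
Call a point \emph{active} if it does not have the same partner in all vertices of the ladder(s).
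In case~(ii), also call all points active that ever lie on the $C$-side.
The number of active points is bounded.

Suppose that two of the $F$-edges start at $x$ and $x'=f^{2ma+b}(x)$, where $a\geq0$ is bounded and $0\leq b<2m$.
Number the points so that the hole of $x$ is~$0$.
On the way from $x$ to~$x'$, the chord end at point $i$ moves to $i-a_i$, where $a_i=a+1$ for $i\leq b$ and $a_i=a$ otherwise.

We claim that $a_p=0$ for some inactive point~$p$.
If the tree has at least $\log m$ long edges, take a long chord of $x$ with inactive ends.
Both this chord and its moved copy belong to~$x'$, and they would cross if both ends had moved.
Otherwise the word of $x$ is not simple.
For all but boundedly many $i$, both $i$ and its partner exceed $a+1$, and $i-a_i$ is inactive.
For such $i$, the moved chord is also a chord of~$x$, so the letters at $i$ and $i-a_i$ agree.
If $a_i\geq1$ for all inactive~$i$, then the word of $x$ is simple, a contradiction.
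This proves the claim.

The hole does not visit $p$ between $x$ and~$x'$.
Hence reading $x$ and $x'$ from $p$ and omitting the hole gives the same Dyck word~$W$.
The point $p$ is on the same side of the pivot in $x$ and in~$x'$, so the two pivots enclose factors of $W$ of the same size $s\in\{|B|,|C|\}$.
If they are different chords of~$W$, then their opening letters are at least $2s+2\geq6$ positions apart.

In case~(i), each end of the pivot moves by one point per round, so these letters are at most $J+1\leq4$ positions apart.
In case~(ii), $p$ is on the $B$-side, and they are exactly $|j-j'|\leq J\leq 2s+1$ positions apart, where $j,j'$ are the indices of the first entries of the labels.
So the pivots coincide.
Then the labels agree, and in case~(ii) also $j=j'$, a contradiction.
\end{proof}

\subsection{Connectors}

A set $K$ of $F$-edges is a \emph{connector} if the following holds for every union $H$ of disjoint cycles in $G_m$ with $K\subseteq H$:
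the cycles of $H$ that contain an edge of~$K$ can be replaced by a single cycle on the same vertices, which keeps all their edges outside~$K$.
A connector is \emph{bounded} if it is contained in a bounded number of tours.

Rotated copies of connectors are connectors.
Disjoint connectors contained in $H$ can be applied one after the other, and no cycle is ever split.
Thus two cycles of $H$ are merged whenever they are linked by a sequence of these connectors.

\begin{lemma}
\label{lem:union}
If two bounded connectors meet a common tree, then some bounded connector meets exactly the trees met by either of them.
\end{lemma}

\begin{proof}
By~\eqref{eq:conflict} we can rotate the second connector so that it is disjoint from the first, and so that their edges on the common tree are joined by an $F$-path of boundedly many tours.
Take the union of both connectors and this path.
\end{proof}

The effect of flipping a single ladder, i.e., of taking the symmetric difference with it, depends on how the cycles of $H$ run elsewhere.
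The next lemma shows that rotated copies of two ladders can be adapted to every~$H$.

\begin{lemma}
\label{lem:base}
Let $|B|\geq2$, and suppose that $C$ is written in two ways $\alpha,\beta$ as $X()Y()Z$ with $X,Y,Z\neq\eps$, where the two ways differ in the first displayed leaf branch and also in the second.
Then some bounded connector meets $[B,C]$, $[\sigma B,C]$ and both trees $[B,X((Y))Z]$.
\end{lemma}

\begin{proof}
Let $g_\alpha$ and $g_\beta$ be the two ladders with $J=1$ that share a track of~$C$ and have R1 at the start and R2 at the end.
Together they have 14 $F$-edges.
Apart from $C$ itself, the words paired with $B$ first differ from $C$ inside the first displayed leaf branch, and those paired with $\sigma B$ last differ from $C$ inside the second.
So all labels are distinct, and the 14 edges are separated by Lemma~\ref{lem:sep}.

Name the $F$-edges of $g_\alpha$ in cyclic order $a_6,a_5,\ldots,a_1,y_2,y_1$, where the $a_i$ are traversed forward and $y_2,y_1$ form the common track, traversed backward.
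Name those of $g_\beta$ likewise $b_6,\ldots,b_1,y_2,y_1$.
For a large constant $r$ and each of these edges~$e$, let the \emph{strand} $e$ be the $F$-path from $e$ on the left to $\rho^{r+1}e$ on the right.
The strands are disjoint, and we show that their union $K$ is a connector.

For a sequence $\gamma_1\cdots\gamma_s$ over $\{\alpha,\beta\}$ with $4\leq s\leq r$, flip the ladders $\rho^tg_{\gamma_t}$, $t=1,\ldots,s$, which we call \emph{layers}.
Walk to the right on the strands $a_i,b_i$ and to the left on $y_1,y_2$.
When we reach a removed edge in an $\alpha$-layer, we change strands according to
\[
a_1\mapsto a_2\mapsto\cdots\mapsto a_6\mapsto y_1\mapsto y_2\mapsto a_1,
\]
and similarly in a $\beta$-layer.
A walk that enters $y_1$ in layer $t$ goes back two layers, and it needs at least six further layers before it enters $y_1$ again.
So there are no closed walks, and $K$ turns into 14 paths of the following kinds.
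\begin{itemize}[leftmargin=5mm]
\item Two paths join left ends.
The left end of $y_1$ is joined to that of $a_6$ or $b_6$, according to~$\gamma_1$.
Given $\gamma_1$, the two values of $\gamma_2$ join the left end of $y_2$ to two different strands.
\item Two paths join right ends.
They are determined in the same way by $\gamma_s$ for $y_2$, and then by $\gamma_{s-1}$ for~$y_1$.
\item Ten paths form a bijection between the remaining left ends and the remaining right ends.
\end{itemize}

We claim that for any prescribed first two and last two layers, every such bijection occurs.
If the sequence ends with $\beta\beta$, then the right ends of $y_2,y_1$ are joined to those of $b_1,b_2$, and the ten paths end on $a_1,\ldots,a_6,b_3,\ldots,b_6$.
Appending $\beta$ or $\alpha\beta\beta$ permutes these ten ends by the cycle
\[
\pi=(b_3\;b_4\;b_5\;b_6)\qquad\text{or}\qquad\tau=(a_1\;a_2\;a_3\;a_4\;a_5\;a_6\;b_4\;b_6\;b_3\;b_5),
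\]
respectively.
The support of $\pi$ consists of four consecutive elements of~$\tau$.
Hence it shares exactly one element with the support of $\tau^3\pi\tau^{-3}$, and the commutator of these two permutations is a 3-cycle.
Together with $\pi$ it generates a transitive group on five elements, whose order is divisible by~60 and which contains an odd permutation.
This group is $S_5$, so it contains a transposition of two consecutive elements of~$\tau$.
Therefore $\pi$ and $\tau$ generate~$S_{10}$.
The claim follows by using sequences $\gamma_1\gamma_2\beta\beta\,u\,\gamma_{s-1}\gamma_s$ with $u$ composed of boundedly many blocks $\beta$ and $\alpha\beta\beta$.

Now let $H\supseteq K$.
Outside the strands, the cycles of $H$ through $K$ consist of 14 paths that pair up the 28 ends.
Choose $\gamma_1,\gamma_2,\gamma_s,\gamma_{s-1}$ in this order.
Each choice joins a given end to one of two other ends, so we can avoid closing a cycle.
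Ten paths remain, with ten left and ten right ends in total.
As long as there are two or more paths, join a left end to a right end of a different path, and finally close the last path.
This defines a bijection that yields a single cycle, and by the claim some sequence realizes it.
\end{proof}

A tree is \emph{good} if it is met by a bounded connector that meets two trees whose numbers of leaves differ by more than~12.
By~\eqref{eq:twelve}, for any given ladder such a connector meets a tree that the ladder does not meet.

\begin{lemma}
\label{lem:ext}
Let $g$ be a ladder of bounded length with separated $F$-edges.
Suppose that every turn of $g$ is adjacent to an $F$-edge on a good tree.
Then one bounded connector meets all trees met by $g$ and all trees met by the connectors of these good trees.
In particular, all trees met by $g$ are good.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_k$ be the $F$-edges of $g$ in cyclic order.
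For every turn choose an adjacent edge $e_i$ on a good tree, and call $i$ an \emph{anchor}.
Let $K_i$ be the connector of that tree, rotated so that it has an edge within one tour after~$e_i$.

Let $\Lambda$ be a large constant, and let $P_i$ be the $F$-path from $e_i$ to $\rho^{(k+1)\Lambda}e_i$.
These paths are disjoint.
We will flip the ladders $\rho^{t\Lambda}g$ for $t=1,\ldots,k$, which cuts every $P_i$ into pieces $P_{i,0},\ldots,P_{i,k}$.
For every anchor $i$ and every $t$, choose a copy $K_{i,t}=\rho^uK_i$ with $t\Lambda<u<(t+1)\Lambda-1$, so that it has an edge in~$P_{i,t}$.
By~\eqref{eq:conflict}, these copies can be chosen disjoint from each other and from the flipped ladders, as the number of excluded values of $u$ does not depend on~$\Lambda$.
Finally, $K_i$ has an edge $d_i$ on a tree not met by~$g$.
Let $Q_i$ be the $F$-path from $d_i$ to $\rho^{(k+1)\Lambda}d_i$.
We show that the union $K$ of all $P_i$, $K_{i,t}$ and $Q_i$ is a connector.

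Given $H\supseteq K$, flip the $k$ ladders.
The path $Q_i$ survives, so for each anchor $i$ one cycle has edges in all the $K_{i,t}$.
Now let $i<j$ be cyclically consecutive anchors.
The edges $e_{i+1},\ldots,e_{j-1}$ are all traversed in the same direction, say forward.
For $i<l<j$, the piece $P_{l,t}$ is then joined to $P_{l+1,t-1}$ if $l+1<j$ and $t\geq1$, and to $P_{l-1,t+1}$ if $l-1>i$ and $t<k$.
The same holds for $l+1=j$ and $l-1=i$, except that the neighbor may be a different piece of the anchor.
So $P_{l,t}$ lies on a common cycle with a piece of $P_j$ if $t\geq j-l$, and with a piece of $P_i$ if $t+l-i\leq k$.
As $j-i\leq k$, one of these conditions always holds, and both hold for $t=j-l$.
If $j=i+1$, then pieces of $P_i$ and $P_j$ are joined directly.

Hence all cycles through $K$ are linked by the connectors $K_{i,t}$, and applying them leaves a single cycle.
\end{proof}

\subsection{Good trees}

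We call a word $C$ \emph{good} if $[B,C]$ is good for all $B$ with $|B|=m-1-|C|\geq2$.

\begin{lemma}
\label{lem:many}
A word $C$ with at least 24 leaf branches is good, and the connector for $[B,C]$ also meets $[\sigma B,C]$.
\end{lemma}

\begin{proof}
Fix 24 leaf branches.
Apply Lemma~\ref{lem:base} with the second and fourth of them for~$\alpha$, and with the third and fifth for~$\beta$.
The word $X((Y))Z$ obtained from $\alpha$ has two leaves fewer, and it keeps all but three of the fixed branches.
We can apply the lemma seven times in this way, and we combine the connectors by Lemma~\ref{lem:union}.
\end{proof}

\begin{lemma}
\label{lem:reduce}
Let $X,Y,Z\neq\eps$.
If $X()Y()Z$ is good, then so are $(X)(Y)Z$, $(X(Y))Z$, $(X()Y)Z$ and $X((Y)Z)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ext} and (T1) to the ladder with $J=1$, R1 at the start and R2 at the end.
By Table~\ref{tab:rungs}, this shows that the last three words and $X((Y))Z$ are good.
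The ladder with R2 at the start and R1 at the end then gives $(X)(Y)Z$.
\end{proof}

We now identify two configurations that make a tree good.
The \emph{twin star} is the tree with the word $\tw^{j+1}$.
Its other words are $()(\tw^j)$, $((\tw^j))$ and $(\tw^j)()$.
A pair $\pair{B,C}$ with $|B|=m-1-|C|\geq2$ is
\begin{itemize}[leftmargin=5mm]
\item a \emph{site} if $24\leq|C|\leq5824$ and $C$ is none of these three other words;
\item a \emph{hub} if $C$ has at least 224 branches, of which the first 112 and the last 112 have size at most 26 each.
\end{itemize}
Note that $5824=224\cdot26$.

\begin{lemma}
\label{lem:exist}
Every non-rigid tree equals $[B,C]$ for some site or hub $\pair{B,C}$.
\end{lemma}

\begin{proof}
Root the tree at a centroid, and let $v$ be a lowest vertex with at least 26 edges below it.
All branches below $v$ have size at most~26.
If $v$ is the root, then one of them has size at least~3, and taking it as $(B)$ gives a hub.
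Otherwise let $C$ consist of the branches below~$v$, and let $B$ be the other side of the edge above~$v$.
If $|C|>5824$, this is a hub.
If not, it is a site, unless $C$ is one of the three excluded words.
In that case $j\geq12$, and the edge above $\tw^j$ gives a site.
\end{proof}

\begin{lemma}
\label{lem:site}
If $\pair{B,C}$ is a site, then $[B,C]$ is good.
Its connector meets $[\sigma^jB,\lf^{|C|}]$ for some bounded~$j$.
\end{lemma}

\begin{proof}
Let $k\coloneqq|C|$.
We show that all words of size $k$ that do not belong to the twin star are good.
This includes all words $X()Y()Z$, so it also yields $\tw^{k/2}$ by Lemma~\ref{lem:reduce}.
All ladders below satisfy case~(ii) of Lemma~\ref{lem:sep}.
We call a ladder \emph{full} if $J=2k+1$ and both rungs are applied to the same two words.
The tracks of a full ladder run through all rotations of these words.

We use downward induction on the number $\lambda$ of leaves of the tree $S$ with the word~$C$.
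The word $\lf^k$ is good by Lemma~\ref{lem:many}.
The other word of the star is good by Lemma~\ref{lem:ext}, applied to a full ladder with R1 at the start and R2 at the end.
For the induction step, we distinguish three cases.

Case~1: $S$ has a vertex of degree~2 with two non-leaf neighbors.
Then $S$ has a word $((Y))Z$ with $Y,Z\neq\eps$.
Applying $\sigma^{2k-2}=\sigma^{-2}$ takes $((Y))Z$ to $Y((Z))$, and it takes $()Y()Z$ to $Y()Z()$.
So the tracks of $()Y()Z$ and $((Y))Z$ with $J=2k-1$ form a ladder, with R1 at the start and R2 at the end.
The words $()Y()Z$ and $Y()Z()$ have $\lambda+2$ leaves, so they are good.
By (T1) and Lemma~\ref{lem:ext}, all words of $S$ are good, except possibly the one at the corner $(Y)(Z)$.
Exchanging the roles of $Y$ and $Z$ covers this corner.
As we gained two leaves, the same argument applies to trees with $\lambda-1$ leaves.

Case~2: $S$ has a vertex of degree at least~3 with two consecutive non-leaf branches, not both twins.
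Up to reflection, $S$ has a word $(Y)(A)Z$ with $Y,Z\neq\eps$ and $|A|\geq2$.
The words $Y()A()Z$ and $Y()\,\sigma A\,()Z$ have more than $\lambda$ leaves.
By Lemma~\ref{lem:reduce}, $(Y)(A)Z$ and $(Y(\sigma A))Z$ are good.
Apply (T2) and Lemma~\ref{lem:ext} to the full ladder with rungs~R3.

Case~3: $S$ has a vertex of degree at least~4 with a leaf branch and a non-leaf branch.
Then $S$ has a word $X()(A)(Y)$ with $X,A\neq\eps$, and we use the full ladder with rungs~R4.
By (T3) we need that $X((A)(Y))$, $X((A()Y))$ and $(X)(A)(Y)$ are good.
The first and third are good by Lemma~\ref{lem:reduce}, because $X()A()(Y)$ has $\lambda+1$ leaves.
The second has at least $\lambda-1$ leaves and is covered by Case~1.

Suppose that no case applies, and that some vertex has two non-leaf branches.
Its degree is not~2 by Case~1.
If its degree is~3, then its non-leaf branches are twins by Case~2, so $k\leq6$.
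If its degree is at least~4, then $S$ is the twin star by Cases~3 and~2.
So every vertex has at most one non-leaf branch, and $S$ is a star or a double star.
A double star with $k\geq24$ edges falls under Case~3.

The last claim holds because the induction always ends at~$\lf^k$, and Lemma~\ref{lem:ext} keeps the trees met by the earlier connectors.
\end{proof}

\begin{lemma}
\label{lem:hub}
If $\pair{B,C}$ is a hub, then $[B,C]$ is good.
Its connector meets a tree that has a site.
\end{lemma}

\begin{proof}
Consider words $C=C'C^\circ C''$ with $|C'|+|C''|\leq5824$ in which each of $C',C''$ has at least $112-\lambda$ branches, where $\lambda$ is the total number of leaf branches of $C'$ and~$C''$.
We show by downward induction on $\lambda$ that they are good.
The middle part $C^\circ$ is never modified.

Suppose that $C'$ or $C''$ has 28 leaf branches.
Then $C$ is good by Lemma~\ref{lem:many}.
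Using Lemmas~\ref{lem:base} and~\ref{lem:union} with the 2nd and 27th of these branches, we let the connector also meet a tree $[B,X((Y))Z]$, where $Y$ has 24 leaf branches and $|Y|\leq5824$.
This tree has a site.

Otherwise $\lambda\leq54$, so each of $C',C''$ has at least 58 branches, and hence two consecutive non-leaf branches.
Let $(A)(Y)$ be the first such pair in~$C'$.
In each of the following cases we reduce to words with larger~$\lambda$, in which $C'$ and $C''$ have lost at most one branch each.

Case~1: $C=(A)(Y)Z$.
Apply Lemma~\ref{lem:reduce} to $A()Y()Z$.

Case~2: $C=X()(A)(Y)Z$ with $X\neq\eps$.
Use the ladder with $J=1$ and rungs~R4.
By (T3) we need that $X((A)(Y)Z)$, $X((A()Y)Z)$ and $(X)(A)(Y)Z$ are good.
This follows from Lemma~\ref{lem:reduce}, applied to $X()A()(Y)Z$ and $X()A()Y()Z$.

Case~3: Neither of these cases applies, nor does its mirror image for~$C''$.
Then $C=()(A)(Y)Z()$, and $\sigma^2C=()()(A)(Y)Z$.
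Use the ladder with $J=3$ and rungs~R4.
The second entries of its labels are $()W()$, $(()W)$ and $()()W$ on the tracks, and $(W())$ and $(())W$ on the rungs.
Here $W$ is one of $(A)(Y)Z$, $((A)Y)Z$ and $(A()Y)Z$, so it starts with a non-leaf branch, and all these words are distinct.
Each word on a track occurs with two consecutive rotations of~$B$.
Hence Lemma~\ref{lem:sep}(i) applies.
By (T3) we need that the trees
\[
[(B),\,(A)(Y)Z()],\qquad[(B),\,(A()Y)Z()],\qquad[\sigma^3B,\,(())(A)(Y)Z]
\]
are good.
This follows from Lemma~\ref{lem:reduce}, applied to $A()Y()Z()$ and $()()A()(Y)Z$.
\end{proof}

\section{Construction of a long cycle}
\label{sec:cycle}

\subsection{Connecting the non-rigid trees}

A \emph{link} is a site or a hub, together with the list of trees produced for it in the proof of Lemma~\ref{lem:site} or~\ref{lem:hub}.
These trees are the \emph{members} of the link.
We fix all choices in those proofs so that they depend only on $C$ for a site, and only on $C'$ and $C''$ for a hub.
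Links have the following properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=11mm]
\item A link has boundedly many members, all non-rigid.
If none of them is exceptional, then some bounded connector meets exactly these trees.
\item View the members as perfect matchings.
They differ only in the \emph{zone} of the link, which consists of two arcs of bounded length around the ends of the pivot.
That is, one member is obtained from another by replacing the points of the zone by equally many new points, matched among themselves or to the former outside partners.
Whether a pair is a site or hub, and the list of replacements, depend only on the zone.
Hence replacements in disjoint zones can be carried out independently.
\item Every link has two members $[B,X()Y()Z]$ and $[B,X((Y))Z]$ with $|Y|$ bounded.
They differ only within one arc of bounded length, with all other points staying in place.
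\end{enumerate}
For (L2), note that applying $\sigma$ to one side moves a single point from one end of the pivot to the other, and that all rungs act on boundedly many points next to these ends.
By (L2), every point of a tree lies in the zones of boundedly many links containing that tree.
In particular, every tree is a member of $O(m)$ links.

The \emph{distance} of two trees is the least $d$ such that they become equal after contracting $d$ edges in each.
At most $m^{O(d)}$ trees are within distance $d$ of a given tree.
So the set $\cX$ of trees within distance $m^{0.96}$ of an exceptional tree has size $e^{o(m)}$.
Any two members of a link are within some constant distance~$c$.
A link is \emph{safe} if no exceptional tree is within distance $2c$ of one of its members.
Two trees are \emph{connected} by a set of links if they are connected in the hypergraph formed by their sets of members.

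\begin{lemma}
\label{lem:conn}
Any two non-rigid trees outside $\cX$ are connected by safe links.
\end{lemma}

\begin{proof}
Let $T\notin\cX$ be non-rigid.
By Lemmas~\ref{lem:exist}, \ref{lem:hub} and~\ref{lem:site}, it is connected to a tree $[B,\lf^k]$ with $24\leq k\leq5824$.
We have two kinds of moves.
By Lemma~\ref{lem:many}, we can rotate~$B$.
By Lemma~\ref{lem:site} and rotations, for $k<5824$ the tree $[B,\lf^{k+1}]$ is connected to $[B,(\lf^k)]=[(B),\lf^k]$.
The second move attaches a new leaf to the tree of $B$ at its root, or deletes a leaf at which it is rooted.

First decrease $k$ to~24.
We can now delete any leaf of the tree of $B$ and reattach it at any corner.
Fix one leaf, and repeatedly move other leaves to its tip, so that a pendant path grows there.
In the end $B$ is a path, and after rotating we reach a tree that does not depend on~$T$.

During the first $4m^{0.95}$ transfers of a leaf, all trees are within distance $O(m^{0.95})$ of~$T$, so the links are safe because $T\notin\cX$.
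Afterwards the pendant path has more than $4m^{0.95}$ edges.
Then every tree within bounded distance has more than $\log m$ long edges, so the links are safe again.
\end{proof}

\subsection{Selecting few links per tree}

A cycle of $F$ has at most $n$ tours, so it does not have room for the connectors of all its links.
We thin them out with the Lov\'asz Local Lemma~\cite{EL}, \cite[Ch.~5]{AS}.
It states that if each of finitely many events has probability at most $p$ and is independent of all but $d$ others, and $ep(d+1)\leq1$, then with positive probability none of them occurs.

\begin{lemma}
\label{lem:sparse}
There is a set $\cL$ of links without exceptional members such that every tree is a member of at most $2m^{0.9}$ links in~$\cL$, and any two members of a safe link are connected by~$\cL$.
\end{lemma}

\begin{proof}
Call a link \emph{rich} if one of its members belongs to at least $m^{0.9}$ links.
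Let $E$ be safe and rich, let $T$ be such a member, and let $T'$ be another member.
We first construct many detours from $T$ to~$T'$.

There are $\Omega(m^{0.9})$ links $E_i$ containing $T$ whose zones in $T$ are disjoint from each other and from the zone of~$E$.
Choose a member $T_i$ of~$E_i$.
Carrying out the replacement that turns $T$ into $T_i$ in the tree $T'$ gives a tree~$T_i'$.
By (L2), a copy $E_i'$ of $E_i$ contains $T'$ and~$T_i'$, and a copy $E^i$ of $E$ contains $T_i$ and~$T_i'$.
So $E_i,E^i,E_i'$ connect $T$ to~$T'$, and they have no exceptional members because $E$ is safe.

We make these detours disjoint.
Taking for $T_i$ the two members from (L3) gives two candidates for~$E^i$.
As trees rooted at the pivot of~$E$, they differ at a position that determines $i$ up to boundedly many choices.
So we get $\Omega(m^{0.9})$ distinct pairs of candidates, and hence $\Omega(m^{0.45})$ detours with distinct links~$E^i$.
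The links $E_i$ are distinct.
A link occurs as $E_i'$ only $O(m^{0.05})$ times, because $T'$ has at most $2m^{0.05}$ rotational symmetries.
Thus we can select $\Omega(m^{0.4})$ detours, no two of which share a link.

Keep every link that is not rich, and keep every rich link independently with probability $m^{-0.11}$.
For given $E$ and $T'$, no detour is kept with probability at most $\exp(-\Omega(m^{0.4-0.33}))$.
A given tree is in $O(m^{0.89})$ kept rich links in expectation, so by Chernoff's bound it is in more than $m^{0.9}$ of them with probability at most $\exp(-m^{0.9})$.
Each of these events is independent of all but polynomially many others, so we can avoid all of them.
Every tree is in fewer than $m^{0.9}$ links that are not rich.
Let $\cL$ consist of the kept links without exceptional members.
\end{proof}

\subsection{Attaching the rigid trees}

Let $j$ be the largest integer with $2j+17\leq\log_\varphi m-3\log_\varphi\log m$.
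A \emph{block} is a set of $2j+1$ distinct rigid trees of the form
\[
\{X\lf^{2j-2i}\tw^i\lf^5Y\mid0\leq i\leq j\}\cup\{X\lf^{2j+1-2i}\tw^i\lf^4Y\mid1\leq i\leq j\}.
\]

\begin{lemma}
\label{lem:block}
The cycles of the trees in a block and of $O(\log m)$ non-rigid trees, at least one, can be merged into a single cycle, losing one vertex and removing one edge from each of the non-rigid cycles.
Disjoint blocks use disjoint sets of trees.
\end{lemma}

\begin{proof}
Delete the vertex $X\lf^{2j}(\h)\lf^4Y$.
Its two neighbors are $z_s\coloneqq X\lf^{2j+s}\h\lf^{5-s}Y$ for $s=0,1$.
Put $W_s\coloneqq\lf^{3-s}$.
From $z_s$ we follow the alternating path
\[
z_s\leadsto X\lf^s\h\tw^j\lf^{5-s}Y\leadsto X\lf^s\h\tw^j((W_s))Y\leadsto X\lf^{2j+s}\h((W_s))Y\Rightarrow X\lf^{2j+s}(\h(W_s))Y.
\]
Its first part repeats $()()\h\to(\h())\Leftarrow\h(())$ exactly $j$ times.
The second part is the rung~R1.
The third part repeats $\h(())\Rightarrow(\h())\to()()\h$ exactly $j$ times.
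We join the two paths by
\[
X\lf^{2j}(\h(\lf^3))Y\to X\lf^{2j+1}(\lf^3)\h Y\Leftarrow X\lf^{2j+1}(\lf^3\h)Y\to X\lf^{2j+1}(\h(\lf^2))Y.
\]
The result is an alternating path from $z_0$ to $z_1$ that begins and ends with a jump.
It has one $F$-edge on every tree of the block other than $X\lf^{2j+5}Y$, and one on each of the non-rigid trees
\[
X\lf^s(\tw^j)\lf^{4-s}Y,\quad X\lf^s(\tw^j)(W_s)Y,\quad X\lf^{2j+s-2i}\tw^i((W_s))Y,\quad X\lf^{2j+1}(\lf^3)Y,
\]
where $s\in\{0,1\}$ and $0\leq i\leq j$.

In these trees the center is the unique vertex of maximum degree.
Replace its branches of size at least~3 according to $(\tw^j)\mapsto\tw^j\lf$, $(\lf^a)\mapsto\lf^{a+1}$ and $((\lf^a))\mapsto\lf^{a+2}$.
This maps every listed tree into the block, so disjoint blocks use disjoint sets of trees.
Two listed trees differ in their branches of size at least~3 or in their images, so they are distinct.
Hence flipping the alternating path strings all these cycles together.
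\end{proof}

\begin{lemma}
\label{lem:partition}
All but $O(\varphi^m/m^4)$ rigid trees can be partitioned into blocks.
\end{lemma}

\begin{proof}
Let $\cP$ consist of the $2j+1$ words $\lf^{2j+2-2i}\tw^i\lf^5$, $0\leq i\leq j$, and $\lf^{2j+3-2i}\tw^i\lf^4$, $1\leq i\leq j$.
A \emph{slot} of a rigid tree is an occurrence of a word from $\cP$ that is preceded and followed by $\tw\lf\tw$.
Words in $\cP$ begin and end with $\lf\lf$ and contain no factor $\tw\lf\tw$.
Hence slots are disjoint, and replacing the word in one slot by another word from $\cP$ does not change the set of slots.

Replace all slots by a blank symbol.
If the resulting cyclic word has a blank and no rotational symmetry, then the trees that yield it correspond bijectively to the ways of filling the blanks.
Fix one blank.
The fillings that agree in all other blanks form a block.

Filling all blanks of a symmetric cyclic word with $\lf^{2j+7}$ gives a symmetric rigid tree.
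So there are $O(m\varphi^{m/2})$ such words, each with at most $(2j+1)^{m/(2j+7)}=e^{o(m)}$ fillings.

It remains to count the trees without a slot.
Generate an infinite word by choosing $\lf$ with probability $\varphi^{-1}$ and $\tw$ with probability $\varphi^{-2}$, independently.
Every word of size $m$ is a prefix with probability $\varphi^{-m}$, and it has at least $m/2$ letters.
The first $m/2$ letters contain $\Omega(m/\log m)$ disjoint intervals, each of which equals $\tw\lf\tw\,\lf^{2j+7}\,\tw\lf\tw$ with probability $\varphi^{-2j-17}\geq(\log m)^3/m$.
So at most $\varphi^m\exp(-\Omega(\log^2m))$ rigid trees have no slot.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Start with the cycle factor~$F$, and apply Lemma~\ref{lem:block} to all blocks from Lemma~\ref{lem:partition}.
This loses at most $r_m/(2j+1)$ vertices.
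The cycle of every non-rigid tree loses at most one edge, and its vertices remain on a common cycle.

Next we choose, one after the other, a rotated copy of the connector of every link in the set $\cL$ from Lemma~\ref{lem:sparse}.
Each copy has to avoid the earlier copies and the removed edges.
A connector consists of boundedly many tours, and each of its trees is met by at most $2m^{0.9}$ other connectors.
By~\eqref{eq:conflict}, only $O(m^{0.9}\cdot m^{0.05})<n$ of the $n$ rotations are excluded, so a choice always exists.

Apply all these connectors.
By Lemmas~\ref{lem:conn} and~\ref{lem:sparse}, one of the resulting cycles contains the vertices of all non-rigid trees outside~$\cX$.
It also contains the remaining vertices of every block that uses such a tree, and at most $|\cX|=e^{o(m)}$ blocks do not.
The cycle of a tree has at most $2mn$ vertices.
In total, our cycle misses at most
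\[
\frac{r_m}{2j+1}+2mn\Bigl(O\Bigl(\frac{\varphi^m}{m^4}\Bigr)+e^{o(m)}\Bigr)=\Bigl(1+O\Bigl(\frac{\log\log m}{\log m}\Bigr)\Bigr)\frac{\varphi^m}{m\log_\varphi m}
\]
vertices.
Deleting one of its edges gives a path that misses the same number.
\end{proof}

\end{document}
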